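\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\C}{\mathcal{C}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip%
  \noindent\keywordname\enspace\ignorespaces#1}

\begin{document}

\mainmatter
\title{A Short Proof that the $\Theta$-Guarded Region Has Few Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The $\Theta$-Guarded Region Has Few Arcs}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be a set of $n$ guards in the plane and let $0<\Theta<\pi$.
The \emph{$\Theta$-guarded region} consists of the points that are not the
apex of a guard-free cone of angle $\Theta$.
Matijevi\'c and Osbild described its boundary by $O(\frac{n}{\Theta})$
circular arcs. They bounded its complexity by $O(n)$ for
$\Theta\ge\frac{\pi}{2}$ and by $O(n^{1+\varepsilon})$ for smaller constant
angles.

We derive all three bounds from one elementary observation: among cones of
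nearly equal direction, the relevant apexes form at most $3n$ arcs on a
Lipschitz graph. The proof needs neither a theorem on union complexity nor
general position. It gives the stronger bound $O(\frac{n}{\Theta^3})$, which
is linear for every constant angle.
As by-products we obtain an $O(n\log n)$ time algorithm for constant angles
and inputs of complexity $\Omega(n^3)$ with $\Theta$ of order $\frac1n$.
\keywords{$\Theta$-guarded region, unoriented $\Theta$-maxima,
$\alpha$-embracing contour, staircase, Lipschitz graph.}
\end{abstract}

\section{Introduction}\label{s:intro}
Most guarding problems ask where guards should be placed. Here the guards are
already in place, and we ask for the set of points that they surround.

We fix a set $G$ of $n$ points in the plane, the \emph{guards}, and an angle
$0<\Theta<\pi$. A \emph{$\Theta$-cone}, or just a cone, is an open cone of
aperture $\Theta$. It is \emph{empty} if no guard lies in it. A point is
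\emph{guarded} if it is not the apex of an empty cone. The guarded points form
the \emph{$\Theta$-region} $R$, whose \emph{complexity} is the number of
vertices and edges on its boundary $\partial R$. Angles $\Theta\ge\pi$ lead to
a convex hull problem~\cite{MO} and are not considered here.

\subsection{Previous Work}
Avis et al.~\cite{avis} studied the guards that are themselves unguarded, and
found them in $O(\frac{n}{\Theta}\log n)$ time.

Matijevi\'c and Osbild~\cite{MO} studied the whole region. They sweep out
\emph{tunnels} with rotating cones, describe each tunnel by an intersection of
circular segments, and charge the end points of the resulting arcs to guards.
This gives their main result, that $O(\frac{n}{\Theta})$ arcs define
$\partial R$ (their Theorem~1). For $\Theta$ bounded below by a constant, they
extend the arcs to fat objects and obtain complexity $O(n^{1+\varepsilon})$
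from the theorem of Efrat and Sharir~\cite{ES} (their Theorem~2). For
$\Theta\ge\frac{\pi}{2}$ they obtain $O(n)$ from a case analysis and the
theorem of Kedem et al.~\cite{KLPS} (their Theorem~3). They also give an
$\Omega(n^2)$ example and an algorithm based on partition trees. Abellanas et
al.~\cite{ACM} claimed a linear bound for all constant angles, but the appendix
of~\cite{MO} identifies gaps in their argument. We know of no earlier complete
proof of this bound for acute angles.

Our tools come from work on rotating rectilinear hulls. Bae et al.~\cite{bae}
and D\'{\i}az-B\'a\~nez et al.~\cite{DB} maintain the staircase of maximal
points under rotation. Closest to our proof is the work of Alegr\'{\i}a-Galicia
et al.~\cite{AOSU}, who also maintain staircases for acute cones. For right
angles they group the arcs traced by the staircase corners by convex hull
edges, and prove that there are $O(n)$ crossings by charging small pieces for
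their crossings with larger ones. Such charging is also familiar from
low-density arguments, see de Berg~\cite{dB}.

\subsection*{Our contribution}
We group cones into $O(\frac1\Theta)$ narrow classes of directions, instead of
by tunnels or hull edges. Within a class, every guard enters and leaves the
staircase at most once, and the corners of the staircase stay on one Lipschitz
graph. The first fact counts the arcs and the second counts their crossings.

Sections~\ref{s:shape}--\ref{s:upper} contain the whole proof and use no
outside result beyond the inscribed angle theorem.
Theorem~\ref{t:arcs} is the $O(\frac n\Theta)$ bound of~\cite{MO} with an
explicit constant. Theorem~\ref{t:linear} bounds the complexity by
$O(\frac{n}{\Theta^3})$ and so contains both Theorems~2 and~3 of~\cite{MO}.
The two sections after that are supplements. Section~\ref{s:lower} raises the
lower bound to $\Omega(n^3)$, and Section~\ref{s:algorithm} turns the proof
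into an algorithm.

\section{The Shape of the $\Theta$-Region}\label{s:shape}
The \emph{direction} of a cone is that of its axis. Every point inside an
empty cone is unguarded, since we can translate the cone to it. A limit of
empty cones is empty and the circle of directions is compact, so the unguarded
points form a closed set and $R$ is open.

We call a cone \emph{pinned} if it is empty and each of its two rays contains
a guard other than the apex.

\begin{lemma}\label{l:pinned}
Every point of $\partial R\setminus G$ is the apex of a pinned cone, and
$\partial R$ has no isolated points.
\end{lemma}
\begin{proof}
Let $p\in\partial R$. As $R$ is open, $p$ is the apex of an empty cone $C$.
Suppose that $p\notin G$ and that one ray of $C$ contains no guard. After a
slight turn about $p$ towards that ray, even the closure of $C$ contains no
guard. Then all points near $p$ are unguarded, a contradiction.

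For the second claim, every punctured disk around $p$ is connected and meets
both $R$ and the unguarded set $C$. Hence it meets $\partial R$.\qed
\end{proof}

\section{The Arcs of the Boundary}\label{s:boundary}
Cut the circle of directions into $k=\lceil\frac{4\pi}{\Theta}\rceil$
half-open intervals of equal length, called \emph{classes}. Each has length at
most $\frac\Theta2$. When we work with a class $J$, we choose the coordinates
$x,y$ so that the middle of $J$ points upwards. Then a cone with direction in
$J$ has a left ray, along which $x$ decreases, and a right ray, along which $x$
increases. Moreover,
\begin{equation}\label{e:up}
\text{the cone contains all directions at an angle less than
$\tfrac\Theta4$ from upwards.}
\end{equation}

For $\varphi\in J$, a guard $g$ is \emph{$\varphi$-maximal} if the closure of
the cone with apex $g$ and direction $\varphi$ contains no other guard. The
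\emph{staircase} $M(\varphi)$ is the list of these guards, sorted by $x$.

\begin{lemma}\label{l:stairs}
A cone with direction $\varphi\in J$ is pinned if and only if its left and
right rays pass through consecutive guards $l,r$ of $M(\varphi)$.
\end{lemma}
\begin{proof}
Take oblique coordinates $s$ and $t$ along the right and the left ray. The
cones with direction $\varphi$ become upper right quadrants, and $M(\varphi)$
consists of the coordinatewise maxima of $G$. If we list the maxima by
increasing $s$, then $t$ decreases and hence $x$ increases.

For consecutive maxima $l,r$, the quadrant through them has apex $(s_l,t_r)$,
which differs from both. If it contained a guard, it would contain a maximum,
and this maximum would lie between $l$ and $r$ in the list. So it is pinned.

Conversely, given a pinned quadrant, let $l$ and $r$ be the guards farthest
from the apex on its two rays. They are maxima because the quadrant is empty.
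They are consecutive because a maximum between them would lie in the
quadrant.\qed
\end{proof}

A \emph{run} of $J$ is a pair $(l,r)$ together with a maximal subinterval of
$J$ throughout which $l,r$ are consecutive in $M(\varphi)$. By
Lemma~\ref{l:stairs}, the runs partition the pinned cones with direction in
$J$. During a run, the apex moves continuously and sees the segment $lr$ from
one side under the angle $\Theta$. By the inscribed angle theorem it traces a
circular arc. Let $\C_J$ contain the closure of this arc for each run of $J$,
except when the arc is a single point. Let $\C$ be the collection of these arcs
over all $k$ classes.

\section{Upper Bounds on the Complexity}\label{s:upper}
We first count the arcs.

\begin{theorem}\label{t:arcs}
The collection $\C$ has at most
$3n\lceil\frac{4\pi}{\Theta}\rceil=O(\frac n\Theta)$ arcs. They cover
$\partial R$, and $R$ is a union of faces of their arrangement.
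\end{theorem}
\begin{proof}
Fix a class $J$ and a guard $g$. Each other guard prevents $g$ from being
$\varphi$-maximal on an interval of directions of length $\Theta$. That
interval is longer than $J$, so what it leaves of $J$ is an interval. Hence the
$\varphi\in J$ for which $g$ is maximal form a single, possibly empty,
interval.

Now let $\varphi$ pass through $J$. Starting from the empty list, maintain
$M(\varphi)$ by one deletion or insertion at a time. Every guard is inserted at
most once and deleted at most once, and the order by $x$ never changes. An
insertion creates at most two consecutive pairs and a deletion at most one.
Each run needs its own such creation, so $J$ has at most $3n$ runs.

By Lemma~\ref{l:pinned}, the closed set $\bigcup\C$ contains all points of
$\partial R$ except possibly guards and apexes of one-point runs. These are
finitely many, and $\partial R$ has no isolated points, so
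$\partial R\subseteq\bigcup\C$. All points of $\bigcup\C$ are unguarded. Thus
$R$ is a union of faces.\qed
\end{proof}

To count crossings, we show that the arcs of a class lie on a Lipschitz graph.
For right angles, the argument with the trapped ray appears in~\cite{AOSU}.
Put $\sigma=\sin\frac\Theta4$.

\begin{lemma}\label{l:lipschitz}
Let $C,C'$ be different pinned cones with directions in $J$ and apexes $p,q$.
Then $|x_p-x_q|\ge\sigma\,|p-q|>0$.
\end{lemma}
\begin{proof}
The directions of $C$ and $C'$ differ by less than $\Theta$. So one ray of $C'$
has its direction in the closed angular range of $C$, and in the open range
unless $C'$ is a translate of $C$. If $q\in C$ or $q=p$, this ray therefore
runs inside $C$. But it carries a guard, and $C$ is empty. Hence $q\ne p$ and
$q\notin C$, and by symmetry $p\notin C'$. By~(\ref{e:up}), the line $pq$ makes
an angle of at least $\frac\Theta4$ with the vertical.\qed
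\end{proof}

It follows that the arcs of $\C_J$ are $x$-monotone, that their projections to
the $x$-axis have disjoint interiors, and that a subarc of length $\rho$ has a
projection of length at least $\sigma\rho$.

\begin{theorem}\label{t:linear}
The arrangement of $\C$, and hence the $\Theta$-region, has complexity
$O(\frac{n}{\Theta^3})$. In particular, the complexity is $O(n)$ whenever
$\Theta$ is bounded below by a positive constant.
\end{theorem}
\begin{proof}
Charge each intersecting pair of arcs to its shorter member, breaking ties
arbitrarily. Fix an arc $a\in\C$ with length $\rho$ and midpoint $o$, and fix
any class $J$. From each arc of $\C_J$ that meets $a$ and has length at least
$\rho$, choose a subarc of length $\rho$ that meets $a$. These subarcs stay
within distance $\frac32\rho$ of $o$. Their projections to the $x$-axis of $J$
thus lie in an interval of length $3\rho$. The projections have disjoint
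interiors and length at least $\sigma\rho$, so there are at most $3/\sigma$ of
them. Summing over $J$ and $a$, the number of intersecting pairs is at most
\[
  3nk\cdot k\cdot\frac{3}{\sigma}=O\Bigl(\frac{n}{\Theta^3}\Bigr).
\]
An arc $b$ that meets $a$ subdivides it in at most two points: their common
points if they lie on different circles, and the end points of $b$ otherwise.
So the number of edges of the arrangement, and with it the number of vertices
and faces, is $O(\frac{n}{\Theta^3})$.\qed
\end{proof}

If $\Theta\le\frac{2\pi}{n}$, the rays from any point to the guards leave a
gap of at least $\Theta$, and $R$ is empty. So Theorem~\ref{t:linear} also
implies the general bound $O(\frac{n^2}{\Theta^2})$ of~\cite{MO}.

\section{Lower Bound on the Complexity}\label{s:lower}
As in~\cite{MO}, we cut the region into a grid with thin cones and block
unwanted cones with distant guards. The gain is that the same guards produce a
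grid at many sites. For this we use a regular polygon together with its chord
directions, as in B\"or\"oczky's configurations with few ordinary lines
(see~\cite{GT}).

\subsection{First step: The near guards.}
Let $m\ge2$ and $\alpha=\frac{\pi}{7m}$. The points
$v_j=(\sin 2j\alpha,-\cos 2j\alpha)$ with $-m<j\le 6m$ form a regular
$7m$-gon. For $i<j$, the vector $v_j-v_i$ has direction $(i+j)\alpha$.
The $m$ vertices $v_i$ with $i\le0$ are the \emph{sites}. Let
$e=(\varepsilon,0)$ for a small $\varepsilon>0$. The \emph{near guards} are
$v_j$ for $1\le j\le 3m$ and $v_j+e$ for $3m<j\le 6m$.

Let $K_s$ be the open cone at the origin between the directions $s\alpha$ and
$(s+1)\alpha$, and let
\[
 S_1=\{2,4,\dots,2m\},\qquad S_2=\{3m+2,3m+4,\dots,5m\}.
\]
Call a point $p$ \emph{free} if $p+K_s$ contains no near guard for some
$s\in S_1\cup S_2$.

Fix a site $v_i$ and $s\in S_1\cup S_2$. The closed cone $v_i+\overline{K_s}$
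contains exactly two of $v_1,\dots,v_{6m}$, namely $v_{s-i}$ and $v_{s-i+1}$,
one on each ray. Neither is shifted by $e$ if $s\in S_1$, and both are if
$s\in S_2$. For small $\varepsilon$ and $p$ in a small neighborhood of $v_i$
that does not depend on $\varepsilon$, only these two guards can lie in
$p+K_s$. Both stay outside exactly if $p\in v_i+\overline{K_s}$ in the first
case, and $p\in v_i+e+\overline{K_s}$ in the second. So near $v_i$ the free
points are those of the two fans
\[
 \bigcup_{s\in S_1}\bigl(v_i+\overline{K_s}\bigr)
 \qquad\text{and}\qquad
 \bigcup_{s\in S_2}\bigl(v_i+e+\overline{K_s}\bigr).
\]
All their directions lie in $(0,\pi)$, and those of the second fan are larger.
Hence every ray of the first fan crosses every ray of the second, at a point
that tends to $v_i$ as $\varepsilon\to0$. Each fan has $m-1$ gaps between its
cones. Fixing $\varepsilon$ small enough, we get $m(m-1)^2$ disjoint
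quadrilaterals over all sites, away from the guards. Their boundary points are
free and their interior points are not.

\subsection{Second step: The far guards.}
At distance $D$ from the origin, place a guard in every direction that is a
multiple of $\frac\alpha2$, except on the axes of the $2m$ cones $K_s$ with
$s\in S_1\cup S_2$. This adds $26m$ guards, so $n=32m$.

Let $f_D(p)$ be the largest angular gap between the guards as seen from $p$.
As $D\to\infty$, the directions from $p$ to the far guards converge, uniformly
on the closed quadrilaterals. So $f_D$ converges uniformly there to a function
$f$. The limit directions leave the gaps $K_s$ and otherwise only gaps of angle
$\frac\alpha2$. Thus $f(p)=\alpha$ if $p$ is free, and $f(p)<\alpha$ otherwise.

Choose an interior point in each quadrilateral, and choose
$\Theta\in(\frac\alpha2,\alpha)$ larger than the values of $f$ at these points.
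For large $D$ the chosen points are guarded, while the boundaries of the
quadrilaterals are unguarded. We have proved the following.

\begin{theorem}\label{t:lower}
For every $m\ge2$ there are $n=32m$ guards and an angle
$\Theta\in(\frac{\pi}{14m},\frac{\pi}{7m})$ for which the $\Theta$-region has
at least $m(m-1)^2$ components. Its complexity is
$\Omega(n^3)=\Omega(\frac{n}{\Theta^2})$.
\end{theorem}

\section{Algorithm}\label{s:algorithm}
We assume $\Theta>\frac{2\pi}{n}$ and exact constant-time operations on angles
and circles.

First we compute $\C$. In a class $J$, a guard $g$ is $\varphi$-maximal exactly
if no guard lies vertically above it and the rays of its cone pass strictly
above all guards to its left and right. So, as in~\cite{avis}, the interval in
which $g$ is maximal is given by tangents: the upper tangents from $g$ to the
convex hulls of the guards on either side. Two Graham scans find all these
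tangents. We then carry out the sweep in the proof of Theorem~\ref{t:arcs} with
a balanced search tree. This takes $O(n\log n)$ time per class.

Next we merge overlapping arcs on a common circle, recording multiplicities,
and build the arrangement by plane sweep~\cite{BO}. This takes
$O((\frac n\Theta+\mu)\log n)$ time, where $\mu$ is the complexity of the
arrangement.

It remains to select the faces of $R$. For $p\notin G$, let $w(p)$ be the
number of angular gaps between guards around $p$ that exceed $\Theta$. The gaps
vary continuously, and a gap equals $\Theta$ exactly when it is a pinned cone.
So $w$ is constant on each face, up to finitely many points, and $R$ consists
of the faces with $w=0$. On the unbounded face $w=1$. By the inscribed angle
theorem, crossing an edge at a generic point towards the inside of its circle
raises $w$ by the multiplicity of the edge. One traversal therefore labels all
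faces.

\begin{theorem}\label{t:algorithm}
The $\Theta$-region can be computed in $O((\frac n\Theta+\mu)\log n)$ time,
where $\mu=O(\frac{n}{\Theta^3})$ is the complexity of the arrangement of $\C$.
For constant $\Theta$ this is $O(n\log n)$.
\end{theorem}

\section{Conclusion}\label{s:conclude}
Restricting the cones to a narrow class of directions bounds both the number of
arcs and the number of their crossings. Table~\ref{tab:summary} compares the
results with those of~\cite{MO}. The exact dependence of the complexity on the
angle remains open: the best exponent $c$ in a general bound
$O(n/\Theta^{c})$ lies between $2$ and $3$.

\begin{table}[ht]
\centering
\begin{tabular}{|@{\quad}l@{\quad}|@{\quad}c@{\quad}|@{\quad}c@{\quad}|}
\hline
 & in~\cite{MO} & here\\ \hline
number of arcs & $O(n/\Theta)$ & $3n\lceil 4\pi/\Theta\rceil$\\
complexity, $\pi/2\le\Theta<\pi$ & $O(n)$ & $O(n)$\\
complexity, constant $\Theta<\pi/2$ & $O(n^{1+\varepsilon})$ & $O(n)$\\
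complexity, any $\Theta<\pi$ & $O(n^2/\Theta^2)$ & $O(n/\Theta^3)$\\
lower bound, $\Theta$ of order $1/n$ & $\Omega(n^2)$ & $\Omega(n^3)$\\ \hline
\end{tabular}
\medskip
\caption{Worst-case bounds for the $\Theta$-region.}\label{tab:summary}
\end{table}

\small
\begin{thebibliography}{99}

\bibitem{ACM}
M.~Abellanas, M.~Claverol, and I.~Matos.
The $\alpha$-embracing contour.
In \emph{Proc.\ ICCSA}, 2008.

\bibitem{AOSU}
C.~Alegr\'{\i}a-Galicia, D.~Orden, C.~Seara, and J.~Urrutia.
Efficient computation of minimum-area rectilinear convex hull under rotation
and generalizations. arXiv:1710.10888.

\bibitem{avis}
D.~Avis, B.~Beresford-Smith, L.~Devroye, H.~Elgindy, E.~Gu\'evremont,
F.~Hurtado, and B.~Zhu.
Unoriented $\Theta$-maxima in the plane: complexity and algorithms.
\emph{SIAM J.\ Comput.}, 28:278--296, 1998.

\bibitem{bae}
S.~W. Bae, C.~Lee, H.-K. Ahn, S.~Choi, and K.-Y. Chwa.
Computing minimum-area rectilinear convex hull and L-shape.
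\emph{Comput.\ Geom.}, 42:903--912, 2009.

\bibitem{BO}
J.~L. Bentley and T.~Ottmann.
Algorithms for reporting and counting geometric intersections.
\emph{IEEE Trans.\ Comput.}, 28:643--647, 1979.

\bibitem{dB}
M.~de~Berg.
Improved bounds on the union complexity of fat objects.
In \emph{Proc.\ FSTTCS}, pages 116--127, 2005.

\bibitem{DB}
J.~M. D\'{\i}az-B\'a\~nez, M.~A. L\'opez, M.~Mora, C.~Seara, and I.~Ventura.
Fitting a two-joint orthogonal chain to a point set.
\emph{Comput.\ Geom.}, 44:135--147, 2011.

\bibitem{ES}
A.~Efrat and M.~Sharir.
On the complexity of the union of fat convex objects in the plane.
\emph{Discrete Comput.\ Geom.}, 23:171--189, 2000.

\bibitem{GT}
B.~Green and T.~Tao.
On sets defining few ordinary lines.
\emph{Discrete Comput.\ Geom.}, 50:409--468, 2013.

\bibitem{KLPS}
K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir.
On the union of Jordan regions and collision-free translational motion amidst
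polygonal obstacles.
\emph{Discrete Comput.\ Geom.}, 1:59--71, 1986.

\bibitem{MO}
D.~Matijevi\'c and R.~Osbild.
Finding the $\Theta$-guarded region.
arXiv:0806.2090, 2008.

\end{thebibliography}

\end{document}
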